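\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\lc}[1]{\overset{\circ}{#1}\vphantom{#1}}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title{Polarization of exact plane waves in teleparallel gravity with torsion and non-metricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polarizations of plane gravitational waves using the full, nonlinear field equations of metric, symmetric and general teleparallel gravity. For any smooth Lagrangian function of torsion and non-metricity, parity violating terms included, the equations for a plane wave with an undisturbed null front reduce to algebraic conditions and one ordinary differential equation. We obtain the \(\mathrm{E}(2)\) class for all values of the seventeen quadratic couplings, and then determine which of its modes occur in exact solutions. Quadratic theories of class \(\mathrm{N}_3\) and \(\mathrm{III}_5\) realize all of their three or five modes with arbitrary profiles. In class \(\mathrm{N}_2\) a breathing mode is induced at second order. An independent longitudinal mode occurs only if the linearized equations fail to constrain the metric. For generic couplings the exact waves do not depend on higher order terms in the Lagrangian, whereas the vector modes of class \(\mathrm{III}_5\) can be removed by an arbitrarily small quartic term.
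\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A network of gravitational wave detectors is sensitive to the pattern in which a passing wave deforms an array of test masses~\cite{Abbott}. General relativity allows two such patterns, while a general metric theory may allow up to six. Theories are commonly compared by their \(\mathrm{E}(2)\) class~\cite{Eardley1,Eardley2}, which records the Newman-Penrose components~\cite{NP} of the curvature that can be nonzero in a plane null wave solving the linearized field equations.

In teleparallel gravity the metric is accompanied by a flat connection. Hohmann~\cite{Hohmann} determined the \(\mathrm{E}(2)\) classes for Lagrangians which are functions either of three torsion scalars or of five non-metricity scalars, and found the classes \(\mathrm{N}_2\), \(\mathrm{N}_3\), \(\mathrm{III}_5\) and \(\mathrm{II}_6\); see also~\cite{HKPU,HPSU}. Later studies include boundary terms and scalar fields~\cite{Soudi,Horndeski}, the mode content of new general relativity~\cite{GSV} and of its parity violating extension~\cite{Nashed}, and symmetric teleparallel theories with hypermomentum~\cite{Dong}. The linear spectrum of the parity even theory with both torsion and non-metricity was studied in~\cite{GTQG}. These results concern perturbations. They leave open whether the additional polarizations belong to solutions of the full equations, which is not evident, since teleparallel theories are known to suffer from nonlinear obstructions~\cite{BJD}.

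Exact waves have been obtained from particular ansatzes, both with torsion~\cite{MHN,Obukhov} and with non-metricity~\cite{Adak}. Closest to our setting are the pp-waves of quadratic metric-affine gravity found by Jim\'enez-Cano and Obukhov~\cite{JCO}, which include general teleparallel solutions. Exact pp-waves with a scalar polarization are also known in cubic metric-affine gravity~\cite{BGS}. In these constructions the wave vector is covariantly constant by assumption, and the vector and longitudinal modes are absent from the outset.

The aim of this article is to carry the classification of~\cite{Hohmann} over to the nonlinear field equations, and at the same time to Lagrangians which depend arbitrarily on both torsion and non-metricity. We assume only that the metric and the connection depend on a single coordinate and are undisturbed on one null wave front. Whether the later fronts are null, and which polarizations appear, is derived from the field equations. To our knowledge neither this exact classification nor the linear one for the full set of quadratic couplings has been given before.

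Section~\ref{sec:newpen} describes the curvature of plane wave metrics. In section~\ref{sec:general} we introduce the theories and integrate all but one of their field equations. The linear and exact classifications are derived in section~\ref{sec:pol}. They are made explicit for pure torsion in section~\ref{sec:torsion} and for pure non-metricity in section~\ref{sec:nonmet}, and section~\ref{sec:conclusion} contains our conclusions. Greek letters denote spacetime indices, \(a, b\) refer to a parallel frame, \(I, J\) to the three coordinates along the wave fronts, and \(i, j = 1, 2\) to transverse directions. The signature is \((-,+,+,+)\), and all fields are smooth.

\section{Newman-Penrose formalism for exact plane waves}\label{sec:newpen}
We assume that test matter couples only to the metric, so that a detector measures the curvature \(\lc{R}_{\mu\nu\rho\sigma}\) of the Levi-Civita connection \(\lc{\nabla}\). We use coordinates \((u, x^I)\), where \(u\) ranges over an interval containing zero, and consider metrics \(g_{\mu\nu}(u)\). A dot denotes the \(u\)-derivative of coordinate components. With \(k_{\mu} = \partial_{\mu}u\) and \(W_{\mu} = \dot{g}_{\mu\nu}k^{\nu}\) one has
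\begin{equation}\label{eqn:kdot}
\frac{dk^{\mu}}{du} = -W^{\mu}\,, \quad \frac{dk^2}{du} = -\dot{g}_{\mu\nu}k^{\mu}k^{\nu}\,.
\end{equation}
We call the metric \emph{null} if \(k^2 = 0\) for all \(u\). In this case we complete \(k\) to a frame \((k, n, e_1, e_2)\), whose only nonzero products are \(k \cdot n = 1\) and \(e_i \cdot e_j = \delta_{ij}\), and denote contractions with these vectors by subscripts. The usual Newman-Penrose vectors are \(l = -k\), \(n\) and \(m = (e_1 + ie_2)/\sqrt{2}\). The longitudinal, vector, tensor and breathing components of the tidal field are defined by
\begin{equation}\label{eqn:np}
\Psi_2 = -\frac{1}{6}\lc{R}_{nknk}\,, \quad
\Psi_3 = \frac{1}{2}\lc{R}_{nkn\bar{m}}\,, \quad
\Psi_4 = -\lc{R}_{n\bar{m}n\bar{m}}\,, \quad
\Phi_{22} = -\lc{R}_{nmn\bar{m}}\,.
\end{equation}
For a linear perturbation \(h_{\mu\nu}(u)\) of the Minkowski metric they equal \(\ddot{h}_{kk}/12\), \(-\ddot{h}_{k\bar{m}}/4\), \(\ddot{h}_{\bar{m}\bar{m}}/2\) and \(\ddot{h}_{m\bar{m}}/2\), respectively. The perturbation of \(k^2\) is \(-h_{kk}\). The exact counterpart of a linear longitudinal wave is therefore a metric which is not null.

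For a null metric the Christoffel symbols give \(\lc{\nabla}_{\mu}k_{\nu} = -k_{(\mu}W_{\nu)}\), and the Ricci identity yields
\begin{equation}
\lc{R}_{\mu\nu\rho\sigma}k^{\sigma} = \frac{1}{2}k_{[\mu}W_{\nu]}W_{\rho} - k_{\rho}k_{[\mu}\left(\dot{W}_{\nu]} + \frac{1}{2}\dot{g}_{\nu]\sigma}W^{\sigma}\right)\,.
\end{equation}
Differentiating \(k^{\mu}W_{\mu} = 0\) gives \(k^{\mu}\dot{W}_{\mu} = W_iW_i\), so that
\begin{equation}\label{eqn:psi2}
\Psi_2 = \frac{1}{8}W_iW_i\,.
\end{equation}
The two functions \(W_i\) are the profiles of the vector modes. We see that an exact vector wave always carries a longitudinal tidal field of fixed sign, which is not an independent mode.

The other three profiles are the expansion \(\vartheta\) and the trace-free shear \(\sigma_{ij}\), defined by the frame components \(\dot{g}_{ij} = \vartheta\delta_{ij} + 2\sigma_{ij}\). We call a null metric \emph{transverse} if \(W_i = 0\). By~\eqref{eqn:kdot} the direction of \(k^{\mu}\) is then constant. A reparametrization of \(u\), together with a linear change and a \(u\)-dependent shift of the \(x^I\), brings the metric to the Rosen form \(-2\,du\,dv + \gamma(u)\), where \(\gamma(u)\) is a metric on the transverse plane. In these coordinates, with \(n = \partial_u\), one has \(\Psi_2 = \Psi_3 = 0\), and the Raychaudhuri equation reads
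\begin{equation}\label{eqn:ray}
2\Phi_{22} = \dot{\vartheta} + \frac{1}{2}\vartheta^2 + \sigma^2\,, \quad \sigma^2 = \sigma_{ij}\sigma_{ij}\,.
\end{equation}

\section{General teleparallel gravity}\label{sec:general}
We now introduce the theories we study. Their fields are described in section~\ref{ssec:fields} and their action in section~\ref{ssec:action}. We insert a plane wave in section~\ref{ssec:ansatz} and integrate the resulting equations in section~\ref{ssec:integ}.

\subsection{Dynamical fields and geometry}\label{ssec:fields}
The fields are the metric and a flat affine connection. Locally the latter is given by a parallel coframe \(\theta^a{}_{\mu}\), with inverse \(e_a{}^{\mu}\), and we write
\begin{equation}
\Gamma^{\rho}{}_{\mu\nu} = e_a{}^{\rho}\partial_{\nu}\theta^a{}_{\mu}\,, \quad
T^{\rho}{}_{\mu\nu} = \Gamma^{\rho}{}_{\nu\mu} - \Gamma^{\rho}{}_{\mu\nu}\,, \quad
Q_{\rho\mu\nu} = \nabla_{\rho}g_{\mu\nu}\,.
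\end{equation}
In the \emph{general} geometry nothing further is imposed. In the \emph{metric} geometry \(Q = 0\), so that the frame components \(g_{ab}\) are constant. In the \emph{symmetric} geometry \(T = 0\), so that \(\theta^a = dy^a\) for suitable coordinates \(y^a\), which define the coincident gauge.

\subsection{Action and field equations}\label{ssec:action}
We consider the vacuum action
\begin{equation}
S_g = \int\mathcal{F}(g, T, Q)\sqrt{-g}\,d^4x\,,
\end{equation}
where \(\mathcal{F}\) is any smooth scalar function, which may also involve the volume form. It is taken to be independent of \(Q\) in the metric geometry and of \(T\) in the symmetric geometry. In the general geometry the metric and the coframe are varied independently. In the metric geometry the coframe is varied at fixed \(g_{ab}\). In the symmetric geometry it suffices to vary the metric, because the connection equation then follows from diffeomorphism invariance~\cite{Hohmann,Variational}.

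We require \(\mathcal{F}(g, 0, 0) = 0\), so that Minkowski space is a solution. There is no scalar linear in \(T\) or \(Q\), and so the Taylor expansion of \(\mathcal{F}\) starts with a quadratic form \(\mathcal{F}_2\). This is a combination of eleven parity even and six parity odd invariants~\cite{GTQG,IR}. With the vectors
\begin{equation}
T_{\rho} = T^{\mu}{}_{\mu\rho}\,, \quad
Q_{\rho} = Q_{\rho\mu}{}^{\mu}\,, \quad
\bar{Q}_{\rho} = Q^{\mu}{}_{\mu\rho}\,, \quad
a^{\mu} = \frac{1}{2}\epsilon^{\mu\nu\rho\sigma}T_{\nu\rho\sigma}
\end{equation}
it reads
\begin{equation}\label{eqn:f2}
\begin{split}
\mathcal{F}_2 &= t_1T^{\mu\nu\rho}T_{\mu\nu\rho} + t_2T^{\mu\nu\rho}T_{\rho\nu\mu} + t_3T^{\rho}T_{\rho} + b_1Q^{\mu\nu\rho}T_{\rho\mu\nu} + b_2Q^{\rho}T_{\rho} + b_3\bar{Q}^{\rho}T_{\rho}\\
&\phantom{=}+ c_1Q^{\mu\nu\rho}Q_{\mu\nu\rho} + c_2Q^{\mu\nu\rho}Q_{\rho\mu\nu} + c_3Q^{\rho}Q_{\rho} + c_4\bar{Q}^{\rho}\bar{Q}_{\rho} + c_5Q^{\rho}\bar{Q}_{\rho}\\
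&\phantom{=}+ a^{\rho}\left(d_1T_{\rho} + d_2\bar{Q}_{\rho} + d_3Q_{\rho}\right) + \epsilon^{\mu\nu\rho\sigma}\left(d_4T_{\tau\mu\nu}T^{\tau}{}_{\rho\sigma} + d_5Q_{\mu\nu\tau}T^{\tau}{}_{\rho\sigma} + d_6Q_{\mu\nu\tau}Q_{\rho\sigma}{}^{\tau}\right)\,.
\end{split}
\end{equation}
We abbreviate \(c = c_2 + c_4\), and call a theory \emph{quadratic} if \(\mathcal{F} = \mathcal{F}_2\).

\subsection{Wave ansatz and reduced field equations}\label{ssec:ansatz}
By a \emph{plane wave} we mean a geometry whose components \(g_{\mu\nu}\) and \(\Gamma^{\rho}{}_{\mu\nu}\) depend only on \(u\), and which satisfies
\begin{equation}\label{eqn:front}
k^2 = 0\,, \quad \dot{g}_{\mu\nu} = 0\,, \quad \Gamma^{\rho}{}_{\mu\nu} = 0 \qquad \text{at the front } u = 0\,.
\end{equation}
These conditions hold in particular for a wave which advances into Minkowski space at the speed of light. The amplitude is not assumed to be small.

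For the matrices \(\Gamma_{\nu} = (\Gamma^{\rho}{}_{\mu\nu})\), flatness gives \(\dot{\Gamma}_I + [\Gamma_u, \Gamma_I] = 0\), and hence \(\Gamma_I = 0\) everywhere. Thus
\begin{equation}\label{eqn:wave}
\Gamma^{\rho}{}_{\mu\nu} = X^{\rho}{}_{\mu}k_{\nu}\,, \quad
T^{\rho}{}_{\mu\nu} = 2k_{[\mu}X^{\rho}{}_{\nu]}\,, \quad
Q_{\rho\mu\nu} = k_{\rho}q_{\mu\nu}\,, \quad
q_{\mu\nu} = \dot{g}_{\mu\nu} - 2X_{(\mu\nu)}\,.
\end{equation}
Conversely, any matrix function \(X(u)\) defines a flat connection, whose coframe solves \(\dot{\theta} = \theta X\) with \(\theta(0) = 1\). The metric geometry is given by \(q = 0\), and the symmetric geometry by \(X_{\mu\nu} = \xi_{\mu}k_{\nu}\) for some \(\xi(u)\).

Let \(L(g, k, X, q)\) be the value of \(\mathcal{F}\) on the tensors~\eqref{eqn:wave}, and define
\begin{equation}
U_{\mu}{}^{\nu} = \frac{\partial L}{\partial X^{\mu}{}_{\nu}}\,, \quad
V^{\mu\nu} = 2\frac{\partial L}{\partial q_{\mu\nu}}\,, \quad
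K^{\mu} = \frac{\partial L}{\partial k_{\mu}}\,, \quad
\mathcal{D}Y = \frac{1}{\sqrt{-g}}\frac{d}{du}\left(\sqrt{-g}\,Y\right)\,.
\end{equation}
The function \(L\) does not change under \(X \mapsto X + \xi \otimes k\), nor under \((k, X, q) \mapsto (k/t, tX, tq)\). This implies
\begin{equation}\label{eqn:ident}
U_{\mu}{}^{\nu}k_{\nu} = 0\,, \quad
k_{\mu}K^{\mu} = U^{\mu\nu}X_{\mu\nu} + \frac{1}{2}V^{\mu\nu}q_{\mu\nu}\,.
\end{equation}

The Lagrangian density has no explicit coordinate dependence. All \(x^I\)-derivatives in its Euler-Lagrange equations therefore vanish on a plane wave, and we may vary \(\int L\sqrt{-g}\,du\) instead. Let \(\delta\theta = \theta\varepsilon\) with a matrix \(\varepsilon(u)\). If \(g_{ab}\) is kept fixed, the frame components of \(X\) and \(k\) change by \(\theta\dot{\varepsilon}\theta^{-1}\) and \(-k\varepsilon\theta^{-1}\), those of \(q\) are unchanged, and \(\delta\ln\sqrt{-g} = \trace\varepsilon\). The coefficient of \(\sqrt{-g}\,\varepsilon^{\mu}{}_{\nu}\) in the variation is then
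\begin{equation}
E_{\mu}{}^{\nu} = -\mathcal{D}U_{\mu}{}^{\nu} + L\delta_{\mu}^{\nu} - k_{\mu}K^{\nu}\,.
\end{equation}
If instead \(g_{\mu\nu}\) is kept fixed, then \(\delta X = \dot{\varepsilon} + [X, \varepsilon]\) and \(\delta q_{\mu\nu} = -2\delta X_{(\mu\nu)}\), and the coefficient is
\begin{equation}
C_{\mu}{}^{\nu} = -\theta^a{}_{\mu}e_b{}^{\nu}\,\mathcal{D}\left(U_a{}^b - V_a{}^b\right)\,.
\end{equation}
The difference \(E - C\) belongs to the variation \(\delta g_{\mu\nu} = 2\varepsilon_{(\mu\nu)}\) at fixed coframe, and so it is identically symmetric. The field equations are \(E = C = 0\) in the general geometry, \(E = 0\) in the metric geometry, and \(E - C = 0\) in the symmetric geometry.

\subsection{Integration of the field equations}\label{ssec:integ}
We first show that in each geometry a solution has a symmetric tensor \(\Pi\) which satisfies
\begin{equation}\label{eqn:master}
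\mathcal{D}\Pi_{\mu}{}^{\nu} = L\delta_{\mu}^{\nu} - k_{\mu}K^{\nu}\,, \quad
\Pi_{\mu}{}^{\nu}k_{\nu} = 0\,, \quad
k_{\mu}K^{\mu} = \frac{1}{2}\Pi^{\mu\nu}\dot{g}_{\mu\nu}\,.
\end{equation}
Note that \(L\), \(U\) and \(V\) vanish at the front. In the general geometry \(C = 0\) therefore gives \(U = V\), and we set \(\Pi = U = V\). In the metric geometry \(V = 0\) and \(C_{[\mu\nu]} = E_{[\mu\nu]} = 0\). Since \(g_{ab}\) is constant, this gives \(U_{[ab]} = 0\), and we set \(\Pi = U\). In both cases~\eqref{eqn:master} follows from \(E = 0\) and~\eqref{eqn:ident}.

In the symmetric geometry \(U = 0\) and we set \(\Pi = V\). We temporarily pass to the coincident gauge \(X = 0\), which only requires reparametrizing \(u\) and shifting the \(x^I\) by functions of \(u\). The first relation in~\eqref{eqn:master} is then the field equation, and the third follows from~\eqref{eqn:ident}. The reduced Lagrangian is now an autonomous function of \(g\) and \(\dot{g}\), whose conserved energy \(\sqrt{-g}\,(k_{\mu}K^{\mu} - L)\) vanishes at the front. Hence \(\mathcal{D}(\Pi_{\mu}{}^{\nu}k_{\nu}) = 0\), which gives the second relation.

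Now let \(\phi\) solve \(\mathcal{D}\phi = L\) with \(\phi(0) = 0\). Since \(k_I = 0\), the components \(\mu = I\) of the first relation integrate to \(\Pi_I{}^{\nu} = \phi\delta_I^{\nu}\). Using the symmetry of \(\Pi\) and the second relation, we find a smooth function \(\lambda\) with \(\lambda(0) = 0\) such that
\begin{equation}
\Pi_{\mu\nu} = \phi g_{\mu\nu} + \lambda k_{\mu}k_{\nu}\,, \quad \phi = -\lambda k^2\,.
\end{equation}
Contracting the first relation with \(k_{\nu}\) gives \(L = k_{\mu}K^{\mu}\). By the third relation and~\eqref{eqn:kdot},
\begin{equation}
\dot{\phi} + \frac{1}{2}\phi\trace\dot{g} = L = \frac{1}{2}\phi\trace\dot{g} - \frac{\lambda}{2}\frac{dk^2}{du}\,.
\end{equation}
Inserting \(\phi = -\lambda k^2\) and multiplying by \(2\lambda\), we obtain \(d(\lambda^2k^2)/du = 0\). It follows that \(\lambda k^2\), \(\phi\) and \(L\) vanish everywhere. Every plane wave solution thus satisfies the algebraic equations
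\begin{equation}\label{eqn:alg}
\Pi^{\mu\nu} = \lambda k^{\mu}k^{\nu}\,, \quad \lambda k^2 = 0\,, \quad L = 0\,,
\end{equation}
where in the general geometry the first equation applies to both \(U\) and \(V\). These equations keep their form if we leave the coincident gauge.

Conversely, assume that~\eqref{eqn:alg} holds. Then \(C = 0\) in the general geometry and \(C_{[\mu\nu]} = 0\) in the metric geometry. In all three cases the remaining Euler-Lagrange expression equals
\begin{equation}
-k_{\mu}\left[\mathcal{D}(\lambda k^{\nu}) + \hat{K}^{\nu}\right]\,,
\end{equation}
where \(\hat{K}^{\nu} = K^{\nu} - \xi_{\mu}V^{\mu\nu}\) in the symmetric geometry and \(\hat{K} = K\) otherwise. This expression is symmetric, and so the bracket is proportional to \(k^{\nu}\). A plane wave is therefore a solution if and only if it satisfies~\eqref{eqn:alg} and the single equation obtained by contracting the bracket with any \(n\) such that \(k \cdot n = 1\). For a null metric \(\trace\dot{g} = 2W_n + 2\vartheta\), and this equation reads
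\begin{equation}\label{eqn:ode}
\dot{\lambda} + \vartheta\lambda + \hat{K}_n = 0\,.
\end{equation}

\section{Polarization of gravitational waves}\label{sec:pol}
We decompose the equations in a null frame in section~\ref{ssec:decomp}, and read off the linear classification in section~\ref{ssec:linear}. Exact waves are classified for quadratic theories in section~\ref{ssec:quad}, and higher order terms are added in section~\ref{ssec:higher}.

\subsection{Decomposition in the null frame}\label{ssec:decomp}
To include metrics which are not null, we choose a null vector \(n\) with \(k \cdot n = 1\) and write \(k = \tilde{k} + sn\) with \(s = k^2/2\). Then \(\tilde{k}\) is null, and it replaces \(k\) in the frame and in subscripts. Let \(Z\) stand for \((X, q)\), \(X\) or \(q\) in the general, metric or symmetric geometry. We assign to each of its components a weight, which is the number of indices \(k\) minus the number of indices \(n\), and denote the part of weight \(j\) by \(Z^{(j)}\). Further, let
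\begin{equation}
P_{\mu} = X_{\mu\nu}k^{\nu}\,, \quad R_{\mu} = k^{\nu}X_{\nu\mu}\,, \quad N_{\mu} = q_{\mu\nu}k^{\nu}\,, \quad W = P + R + N\,.
\end{equation}
The components of weight two are \(\chi = X_{kk}\) and \(\psi = q_{kk}\). Those of weight one form the complex column vector
\begin{equation}
z = (z_1, z_2, z_3)^{\mathrm{T}} = \sqrt{2}\,(X_{mk}, X_{km}, q_{mk})^{\mathrm{T}}\,,
\end{equation}
so that \(z_1 + z_2 + z_3 = W_1 + iW_2\) when \(s = 0\). Among those of weight zero we single out
\begin{equation}
w = (p, x, \omega, r, y) = (X_{nk},\, X_{ii},\, X_{12} - X_{21},\, q_{nk},\, q_{ii})\,, \quad \vartheta = x + \frac{y}{2}\,.
\end{equation}
In the metric geometry the variables \(\psi, z_3, r, y\) are omitted, and in the symmetric geometry \(\chi, z_1, z_2, p, x, \omega\) are omitted, along with the corresponding equations, rows and columns below. From~\eqref{eqn:kdot} we have
\begin{equation}\label{eqn:sdot}
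\dot{s} = -\chi - \frac{\psi}{2} + \mathcal{O}(s)\,,
\end{equation}
locally uniformly in \(u\). By Lorentz invariance \(L\) is a function of \(s\) and the frame components of \(Z\), and~\eqref{eqn:alg} becomes
\begin{equation}\label{eqn:algframe}
\frac{\partial L}{\partial Z^{(j)}} = 0 \quad (j \leq 1)\,, \quad
\frac{\partial L}{\partial\chi} = 2\frac{\partial L}{\partial\psi} = \lambda\,, \quad
\lambda s = 0\,, \quad L = 0\,.
\end{equation}
Moreover, \(K_n = \partial L/\partial s\).

We next evaluate the quadratic Lagrangian. The terms \(d_3, \ldots, d_6\) vanish on~\eqref{eqn:wave}, since each of them contracts \(\epsilon\) with two factors of \(k\). The others give
\begin{equation}\label{eqn:l2}
\begin{split}
L_2 &= k^2\left[2t_1X^{\mu\nu}X_{\mu\nu} + t_2X^{\mu\nu}X_{\nu\mu} + t_3(\trace X)^2 + c_1q^{\mu\nu}q_{\mu\nu} + c_3(\trace q)^2 + b_1q^{\mu\nu}X_{\mu\nu} - b_2\trace X\trace q\right]\\
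&\phantom{=}- 2t_1P^2 - 2t_2P \cdot R + (t_2 + t_3)R^2 + cN^2 - b_1N \cdot P + b_3N \cdot R\\
&\phantom{=}+ (b_2\trace q - 2t_3\trace X)\,k \cdot R + (c_5\trace q - b_3\trace X)\,k \cdot N + a \cdot (d_1R + d_2N)\,.
\end{split}
\end{equation}
We order \(e_1, e_2\) such that \(a \cdot B = B_k\omega + B_1(P - R)_2 - B_2(P - R)_1\) for any vector \(B\) when \(s = 0\). Using \(\trace X = p + X_{kn} + x\) and \(\trace q = 2r + y\), we then obtain
\begin{equation}\label{eqn:l2null}
L_2\big|_{s = 0} = z^{\dagger}Mz + \ell(w)\,, \quad \ell = \chi\alpha + \frac{\psi}{2}\beta\,,
\end{equation}
with the Hermitian matrix and the two linear forms
\begin{subequations}\label{eqn:data}
\begin{align}
M &= \frac{1}{2}\begin{pmatrix}
-4t_1 & -2t_2 + id_1 & -b_1 + id_2\\
-2t_2 - id_1 & 2(t_2 + t_3) & b_3 - id_2\\
-b_1 - id_2 & b_3 + id_2 & 2c
\end{pmatrix}\,,\\
\alpha(w) &= -2(2t_1 + t_2 + t_3)p - 2t_3x + d_1\omega + (2b_2 + b_3 - b_1)r + b_2y\,,\\
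\beta(w) &= -2(b_1 + b_3)p - 2b_3x + 2d_2\omega + 4(c + c_5)r + 2c_5y\,.
\end{align}
\end{subequations}
Only \(\alpha\) is present in the metric geometry, and only \(\beta\) in the symmetric geometry. Writing \(\ell_p, \ldots, \ell_y\) for the coefficients of \(\ell\), one checks row by row that
\begin{equation}\label{eqn:nest}
2M(\chi, \chi, \psi)^{\mathrm{T}} = (\ell_p - \ell_x + i\ell_{\omega},\; -\ell_x - i\ell_{\omega},\; \ell_r - 2\ell_y)^{\mathrm{T}}\,.
\end{equation}

Finally, we call a configuration \emph{aligned} if \(s\), \(Z^{(2)}\) and \(z\) vanish, that is, if \(k\) is null and \(P\), \(R\), \(N\) are parallel to it. An aligned wave has a transverse metric. For an aligned solution of~\eqref{eqn:algframe}, differentiating~\eqref{eqn:l2} with respect to \(s\) gives
\begin{equation}\label{eqn:kn}
\begin{split}
\hat{K}_n &= -\lambda X_{kn} + 4t_1X_{ij}X_{ij} + 2t_2X_{ij}X_{ji} + 2t_3x(x + p) + d_1p\omega\\
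&\phantom{=}+ 2c_1(q_{ij}q_{ij} + 2r^2) + 2cr^2 + 2c_3(y + 2r)^2 + 2c_5r(y + 2r)\\
&\phantom{=}+ b_1(rp + 2q_{ij}X_{ij}) - \left[b_2(y + 2r) + b_3r\right](p + 2x)\,.
\end{split}
\end{equation}

\subsection{Linearized waves}\label{ssec:linear}
Around Minkowski space the equations of section~\ref{ssec:ansatz} linearize to \(\dot{U} = \dot{V} = 0\), with \(U\) and \(V\) computed from \(L_2\). For a harmonic wave of nonzero frequency they state that \(Z\) is a critical point of \(L_2\). If \(k\) is null, this means by~\eqref{eqn:l2null} that
\begin{equation}
\ell = 0\,, \quad Mz = 0\,, \quad \alpha(w) = \beta(w) = 0\,.
\end{equation}
These three conditions involve disjoint sets of variables. They restrict the longitudinal amplitude \(2\chi + \psi\), the vector amplitude \(z_1 + z_2 + z_3\) and the breathing amplitude \(\vartheta\), respectively. The shear is always free.

The resulting cases are nested. If \(\ell = 0\) has a solution with \(2\chi + \psi \neq 0\), then~\eqref{eqn:nest} provides an element of \(\ker M\) whose components have a nonzero sum. If the breathing mode is forbidden, then \(\ell = \vartheta\) for some \((\chi, \psi)\), and~\eqref{eqn:nest} shows that \((1, 1, 1)^{\mathrm{T}}\) lies in the range of \(M\). Since \(M\) is Hermitian, this is equivalent to the absence of vector modes. We thus arrive at the following list, which is valid for every \(\mathcal{F}\) in each of the three geometries:
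\begin{itemize}
\item \(\mathrm{II}_6\): one has \(2\chi\alpha + \psi\beta = 0\) for some \((\chi, \psi)\) with \(2\chi + \psi \neq 0\).
\item \(\mathrm{III}_5\): there is no such pair, and \((1, 1, 1)^{\mathrm{T}}\) is not in the range of \(M\).
\item \(\mathrm{N}_3\): the vector \((1, 1, 1)^{\mathrm{T}}\) is in the range of \(M\), and \(\vartheta\) is not a linear combination of \(\alpha\) and \(\beta\).
\item \(\mathrm{N}_2\): the form \(\vartheta\) is a linear combination of \(\alpha\) and \(\beta\).
\end{itemize}
From now on the class of a theory always refers to this list.

We shall need two consequences. The system \(\alpha(w) = \beta(w) = 1\) is inconsistent precisely in class \(\mathrm{II}_6\), and so in every other class it has a solution \(w_0\). In the classes \(\mathrm{N}_3\) and \(\mathrm{III}_5\) there is also a \(w_1\) with \(\alpha(w_1) = \beta(w_1) = 0\) and \(\vartheta(w_1) = 1\). In these two classes we subtract a multiple of \(w_1\) from \(w_0\) to achieve \(\vartheta(w_0) = 0\).

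\subsection{Exact waves in quadratic theories}\label{ssec:quad}
We say that a metric obeying~\eqref{eqn:front} is \emph{realized} if some connection completes it to a plane wave solving the full field equations on an interval around the front.

Let \(\mathcal{F} = \mathcal{F}_2\), and assume first that the class is not \(\mathrm{II}_6\). By~\eqref{eqn:l2null}, the derivative of \(L_2\) in the direction \(w_0\) is \(\chi + \psi/2 + \mathcal{O}(s)\), and by~\eqref{eqn:algframe} it vanishes. Equation~\eqref{eqn:sdot} then gives \(|\dot{s}| \leq \mathrm{const}\,|s|\) near any zero of \(s\). By Gr\"onwall's inequality the zero set of \(s\) is open. It is also closed and contains the front, and so the metric is null everywhere. The algebraic equations reduce to
\begin{equation}\label{eqn:algquad}
\ell = 0\,, \quad Mz = 0\,, \quad \alpha(w) = \beta(w) = \lambda\,,
\end{equation}
which already imply \(L_2 = 0\). In the classes \(\mathrm{N}_2\) and \(\mathrm{N}_3\) the second equation forces the metric to be transverse.

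To construct solutions, take any transverse metric in class \(\mathrm{N}_3\), or any null metric in class \(\mathrm{III}_5\). In the latter case choose \(z_0 \in \ker M\) whose components add up to one, and in the former put \(z_0 = 0\). For a function \(\lambda(u)\) still to be determined, set
\begin{equation}\label{eqn:construct}
\chi = \psi = 0\,, \quad z = (W_1 + iW_2)z_0\,, \quad w = \lambda w_0 + \vartheta w_1\,.
\end{equation}
These values do come from a connection of the required type. In the symmetric geometry we take \(X = (\dot{g}_{kn} - r)\,n \otimes k\). In the other two geometries we give \(X\) the components prescribed by~\eqref{eqn:construct}, put \(X_{kn} = \dot{g}_{kn} - p - r\), and let the trace-free part of \(X_{(ij)}\) and the components of negative weight equal those of \(\dot{g}/2\). In each case \(q\) takes the prescribed values, and in the metric geometry it vanishes.

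The equations~\eqref{eqn:algquad} now hold for every \(\lambda\). The remaining equation~\eqref{eqn:ode} expresses \(\dot{\lambda}\) as a quadratic form in \(\lambda\) and the frame components of \(\dot{g}\). Its solution with \(\lambda(0) = 0\) exists near the front, and it exists on any given compact interval if these components are sufficiently small there.

In class \(\mathrm{N}_2\), equation~\eqref{eqn:algquad} implies \(\vartheta = \vartheta(w_0)\lambda\). Multiplying~\eqref{eqn:ode} by the constant \(\vartheta(w_0)\) and using~\eqref{eqn:ray}, we find in Rosen coordinates
\begin{equation}\label{eqn:induced}
2\Phi_{22} = \sigma^2 - \frac{1}{2}\vartheta^2 - \vartheta(w_0)\hat{K}_n\,.
\end{equation}
To obtain solutions, prescribe \(\sigma_{ij}(u)\) and a curve \(w'(u)\) in the common kernel of \(\alpha\) and \(\beta\), both vanishing at the front. Take the aligned connection constructed as above with \(w = \lambda w_0 + w'\), and write \(\gamma = A^{\mathrm{T}}A\). Then~\eqref{eqn:ode} and \(\dot{A} = (\vartheta/2 + \sigma)A\) form a closed system of ordinary differential equations for \(\lambda\) and \(A\).

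It remains to discuss class \(\mathrm{II}_6\). For a null wave,~\eqref{eqn:algquad} now forces \(\lambda = 0\), so that~\eqref{eqn:ode} becomes the constraint \(\hat{K}_n = 0\). Suppose that a solution is not null. Then \(k^2 \neq 0\) on an open interval which has an endpoint \(u_0\) with \(k^2 = 0\). On this interval \(\Pi = 0\) by~\eqref{eqn:alg}, so that at each point \(Z\) is the amplitude of a linearized solution with the non-null covector \(k\).

The tensors \(\dot{g}_{IJ}\) belonging to such amplitudes form a linear space, which is invariant under the Lorentz transformations fixing \(k\). It therefore consists of zero alone, of the pure traces, of the trace-free tensors, or of all symmetric tensors. Which case occurs depends only on the sign of \(k^2\). Now \(\det(g_{IJ}) = k^2\det(g_{\mu\nu})\) tends to zero at \(u_0\), where \(g_{IJ}\) has rank two. If \(\dot{g}_{IJ}\) were trace-free, this determinant would be constant. If \(\dot{g}_{IJ}\) were a pure trace, \(g_{IJ}\) would be a multiple of a fixed matrix, and would have to vanish at \(u_0\). Only the last case is possible.

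For quadratic theories we have thus established the following:
\begin{itemize}
\item \(\mathrm{N}_2\): every exact plane wave is transverse. The two tensor profiles are arbitrary, and the breathing mode is fixed by the quadratic expression~\eqref{eqn:induced}.
\item \(\mathrm{N}_3\): every exact plane wave is transverse, and every transverse metric is realized. There are three arbitrary profiles.
\item \(\mathrm{III}_5\): every exact plane wave is null, and every null metric is realized. There are five arbitrary profiles, and the longitudinal field is fixed by~\eqref{eqn:psi2}.
\item \(\mathrm{II}_6\): the null waves are the solutions of~\eqref{eqn:algquad} with \(\lambda = \hat{K}_n = 0\). An independent longitudinal mode can exist only if the linearized equations admit an arbitrary metric amplitude \(h_{IJ}\) for all timelike, or for all spacelike, wave covectors.
\end{itemize}

\subsection{Higher order Lagrangians}\label{ssec:higher}
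We now allow any smooth \(\mathcal{F}\). Our tool is a boost weight argument, of the kind used to show that plane waves receive no higher curvature corrections~\cite{HS,CGHP} and to classify teleparallel geometries with vanishing torsion invariants~\cite{MCH}. A boost in the \(\tilde{k}\)-\(n\) plane multiplies components of weight \(j\) by \(t^{-j}\). Combining it with the rescaling \((k, Z) \mapsto (k/t, tZ)\) gives
\begin{equation}\label{eqn:scale}
L\left(s, Z^{(j)}\right) = L\left(t^{-2}s, t^{1 - j}Z^{(j)}\right)\,, \quad t > 0\,.
\end{equation}
We evaluate this identity and its first derivatives at \(s = 0\) and \(Z^{(2)} = 0\), and let \(t \to 0\). Taylor's theorem shows that on this set:
\begin{enumerate}
\item[(a)] \(L\) is a function \(f(z) = z^{\dagger}Mz + \mathcal{O}(|z|^3)\) of \(z\) alone;
\item[(b)] \(\partial L/\partial Z^{(2)}\) is linear in \(Z^{(0)}\), with coefficients that depend only on \(z\) and agree with those of \(L_2\) at \(z = 0\);
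\item[(c)] \(\partial L/\partial s = \partial L_2/\partial s\) if in addition \(z = 0\).
\end{enumerate}
Hence the equations~\eqref{eqn:algframe} and~\eqref{eqn:ode} for aligned waves are the same for \(\mathcal{F}\) and for \(\mathcal{F}_2\).

To find all waves, we call a theory \emph{regular} if the linear map \((\chi, \psi) \mapsto \ell\) is injective. In the metric and symmetric geometries this only excludes class \(\mathrm{II}_6\). In the general geometry it also excludes the case \(\alpha = \beta\). By~\eqref{eqn:nest}, every theory with \(\det M \neq 0\) is regular.

Consider a solution of a regular theory, and a point \(u_0\) at which it is aligned, such as the front. The function \(\partial L/\partial Z^{(0)}\) vanishes identically for \(s = 0\) and \(Z^{(2)} = 0\) by (a). Its derivative with respect to \(Z^{(2)}\) is injective at \(u_0\) by (b). The equation \(\partial L/\partial Z^{(0)} = 0\) therefore gives \(|Z^{(2)}| \leq \mathrm{const}\,|s|\) near \(u_0\). By~\eqref{eqn:sdot} and Gr\"onwall's inequality, both \(s\) and \(Z^{(2)}\) vanish near \(u_0\). There the equations~\eqref{eqn:algframe} require that \(z(u)\) lie in the set
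\begin{equation}\label{eqn:crit}
\mathcal{Z} = \{z \,:\, f(z) = 0\,,\; df(z) = 0\}\,.
\end{equation}
If the origin is an isolated point of \(\mathcal{Z}\), the solution remains aligned near \(u_0\). The set of aligned points is then open and closed, and so the wave is aligned everywhere. This applies in particular if \(\det M \neq 0\), since the origin is then a nondegenerate critical point of \(f\).

Conversely, let the theory be regular and of class \(\mathrm{N}_3\) or \(\mathrm{III}_5\), and suppose that a null metric satisfies \(W_1 + iW_2 = z_1 + z_2 + z_3\) for a smooth curve \(z(u)\) in \(\mathcal{Z}\) with \(z(0) = 0\). We use this curve in~\eqref{eqn:construct}. The conditions which remain for \(w\) are \(\partial L/\partial\chi = 2\partial L/\partial\psi = \lambda\) and \(x + y/2 = \vartheta\). They are linear in \(w\) by (b), and have maximal rank for small \(z\), since \(\alpha\), \(\beta\) and \(\vartheta\) are independent. They thus have a solution which depends smoothly on \(u\) and \(\lambda\) and vanishes at \(u = \lambda = 0\). Equation~\eqref{eqn:ode} can then be solved near the front as before. In summary:
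\begin{itemize}
\item For every \(\mathcal{F}\), the aligned solutions are those of \(\mathcal{F}_2\). In particular, every theory of class \(\mathrm{N}_3\) or \(\mathrm{III}_5\) realizes all transverse metrics.
\item If \(\det M \neq 0\), which holds on an open and dense set of couplings, there are no other solutions. The exact plane waves of \(\mathcal{F}\) and \(\mathcal{F}_2\) then coincide at all amplitudes.
\item In a regular theory of class \(\mathrm{N}_3\) or \(\mathrm{III}_5\), a metric is realized if and only if near the front it is null and its vector profile is the sum of the components of a smooth curve in \(\mathcal{Z}\) with \(z(0) = 0\).
\end{itemize}

\section{Torsion teleparallel gravity}\label{sec:torsion}
We now specialize to the metric geometry, where the quadratic theory is new general relativity~\cite{Hayashi} together with its parity odd terms. Let
\begin{equation}
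\tau = 2t_1 + t_2 + t_3\,, \quad \Delta = -4\det M = 8t_1(t_2 + t_3) + 4t_2^2 + d_1^2\,.
\end{equation}
For an aligned wave in Rosen coordinates we have \(x = \vartheta\), \(X_{kn} = -p\) and \(\lambda = -2\tau p - 2t_3\vartheta + d_1\omega\). Here \(p\) and \(\omega\) measure the rates at which the tetrad is boosted along, and rotated about, the direction of propagation. Inserting~\eqref{eqn:kn} and~\eqref{eqn:ray} into~\eqref{eqn:ode}, we see that for any \(\mathcal{F}\) the full field equations of such a wave reduce to
\begin{equation}\label{eqn:tode}
4t_3\Phi_{22} = -2\tau\left(\dot{p} + p^2 + \vartheta p - \frac{1}{2}\vartheta^2 - \sigma^2\right) + d_1(\dot{\omega} + \vartheta\omega + 2p\omega) + (2t_1 - t_2)\omega^2\,.
\end{equation}
Note also that \(M(1, -1)^{\mathrm{T}} = 0\) implies \(\tau = d_1 = 0\), so that in all other cases a nontrivial kernel of \(M\) gives vector modes. We find the following cases, whose parameter conditions reduce to those of~\cite{Hohmann} for \(d_1 = 0\):
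\begin{itemize}
\item \(\tau = t_3 = d_1 = 0\), class \(\mathrm{II}_6\): here \(L_2\) is a multiple of \(a^{\mu}a_{\mu}\). The choice \(X = \dot{g}/2\) gives \(a = 0\), and so the quadratic theory realizes every metric, null or not.

\item \((\tau, d_1) \neq (0, 0)\) and \(\Delta = 0\), class \(\mathrm{III}_5\): the quadratic theory realizes all five modes. The vector modes, however, are not stable under changes of the Lagrangian. Adding \(\eta[(T^{\mu\nu\rho}T_{\mu\nu\rho})^2 + (T^{\rho}T_{\rho})^2]\) to \(\mathcal{F}_2\), with any constant \(\eta \neq 0\), gives \(f = f_2 + f_4\), where \(f_2 = z^{\dagger}Mz\) and \(f_4 = \eta(4|z_1|^4 + |z_2|^4)\). On \(\mathcal{Z}\) one has \(f_2 + f_4 = 0\) and, by Euler's identity, \(2f_2 + 4f_4 = 0\). Hence \(\mathcal{Z} = \{0\}\), and every exact wave is transverse, although the linearized equations are unchanged.

\item \((\tau, d_1) \neq (0, 0)\) and \(\Delta \neq 0\), class \(\mathrm{N}_3\): for any \(\mathcal{F}\) the exact plane waves are precisely the solutions of~\eqref{eqn:tode}. The transverse metric is arbitrary, and the equation determines \(p\) or \(\omega\).

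\item \(\tau = d_1 = 0\) and \(t_3 \neq 0\), class \(\mathrm{N}_2\): the shear and \(\omega\) are arbitrary, and aligned waves satisfy
\begin{equation}\label{eqn:tbreath}
\Phi_{22} = \frac{2t_1 - t_2}{4t_3}\,\omega^2\,.
\end{equation}
This may be read as the back reaction of the antisymmetric field known from the one-parameter model~\cite{Hayashi}. It vanishes for all such waves only if \(t_1 : t_2 : t_3 = 1 : 2 : -4\), which is the ratio in the teleparallel equivalent of general relativity.
\end{itemize}

\section{Non-metricity teleparallel gravity}\label{sec:nonmet}
In the symmetric geometry, whose parity even quadratic theory was considered in~\cite{Adak,BJHK}, we have \(M = c\), \(y = 2\vartheta\) and \(\beta = 4(c + c_5)r + 4c_5\vartheta\). A wave is aligned exactly when its metric is transverse. In Rosen coordinates \(X_{kn} = -r\), and for any \(\mathcal{F}\) the field equations of a transverse wave reduce to
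\begin{equation}\label{eqn:node}
4c_5\Phi_{22} = -(c + c_5)(2\dot{r} + 3r^2 + 2\vartheta r) + (c_5 - 2c_1)(\vartheta^2 + 2\sigma^2 + r^2) - 2(c_5 + 2c_3)(\vartheta + r)^2\,.
\end{equation}

The criterion for vector modes takes a simple form, because \(z = W_1 + iW_2\) and \(f\) depends only on \(|z|\). Outside class \(\mathrm{II}_6\), a wave which ceases to be transverse must pass through points of \(\mathcal{Z}\) with all sufficiently small values of \(|z|\). This requires that \(f\) vanish identically near the origin. For the Lagrangians \(\mathcal{F}(\mathcal{Q}_1, \ldots, \mathcal{Q}_5)\) of~\cite{Hohmann}, whose arguments are the scalars multiplying \(c_1, \ldots, c_5\) in~\eqref{eqn:f2}, the condition reads
\begin{equation}\label{eqn:ncond}
\mathcal{F}(0, \zeta, 0, \zeta, 0) = 0 \quad \text{for all sufficiently small } \zeta \geq 0\,.
\end{equation}
The linearized theory sees only the first order in \(\zeta\), which is \(c = 0\). We obtain the following cases:
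\begin{itemize}
\item \(c = c_5 = 0\), class \(\mathrm{II}_6\): in the quadratic theory \(V_{\mu\nu} = 4k^2(c_1q_{\mu\nu} + c_3g_{\mu\nu}\trace q)\). If \(c_1 \neq 0\), non-null amplitudes are pure traces, and so every exact plane wave is null. The linear longitudinal mode has no exact counterpart. The other modes are subject to the constraint \(c_1q^{\mu\nu}q_{\mu\nu} + c_3(\trace q)^2 = 0\).

\item \(c = 0\) and \(c_5 \neq 0\), class \(\mathrm{III}_5\): if \(f\) vanishes near the origin, every null metric is realized. Otherwise every exact wave is transverse, and only three modes remain. In the quadratic theory and in the coincident gauge, the one equation which a null metric must satisfy is
\begin{equation}
c_5\frac{d}{du}\trace q + \left(c_3 + \frac{c_5}{2}\right)(\trace q)^2 + c_1q^{\mu\nu}q_{\mu\nu} = 0\,, \quad q_{\mu\nu} = \dot{g}_{\mu\nu}\,.
\end{equation}

\item \(c \neq 0\) and \(c + c_5 \neq 0\), class \(\mathrm{N}_3\): for any \(\mathcal{F}\) the exact plane waves are precisely the solutions of~\eqref{eqn:node}. The transverse metric is arbitrary, and the equation determines \(r\).

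\item \(c + c_5 = 0\) and \(c_5 \neq 0\), class \(\mathrm{N}_2\): for any \(\mathcal{F}\) all waves are transverse, \(\sigma_{ij}\) and \(r\) are arbitrary, and~\eqref{eqn:node} gives the induced breathing mode. If \(\sigma_{ij}\) and \(r\) are linear in \(u\), then \(\vartheta = \mathcal{O}(u^3)\). The terms of order \(u^2\) then show that \(\Phi_{22}\) vanishes for all waves only if \(c_5 = 2c_1 = -2c_3\), and this is clearly also sufficient. These are the couplings of the symmetric teleparallel equivalent of general relativity, up to normalization and the value of \(c_2 - c_4\).
\end{itemize}

\section{Conclusion}\label{sec:conclusion}
We have reduced the nonlinear equations for plane waves in all three teleparallel geometries to the algebraic conditions~\eqref{eqn:alg} and one ordinary differential equation. The \(\mathrm{E}(2)\) class of every theory follows from the matrix and the two linear forms~\eqref{eqn:data}. For quadratic theories, and for any Lagrangian with \(\det M \neq 0\), the same data decide which polarizations occur in exact waves. In class \(\mathrm{N}_3\) the breathing mode is always exact and has an arbitrary profile.

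Two degeneracies of the linear classification, both pointed out in~\cite{Hohmann}, are lifted by the full equations. Theories of class \(\mathrm{N}_2\) can differ from general relativity through an induced breathing mode, as in~\eqref{eqn:tbreath} and~\eqref{eqn:node}. Theories which share their quadratic part can have different numbers of exact polarizations, since the vector modes depend on the whole function \(f\).

Our existence results hold near the front, and for quadratic theories and aligned waves also on any compact interval if the wave is weak enough. The non-existence results concern waves whose connection shares the translation symmetry of the metric, as in the linear ansatz of~\cite{Hohmann}. They do not exclude solutions whose torsion or non-metricity varies along the fronts, such as those of~\cite{JCO}. For theories which are neither quadratic nor regular we have given the necessary and sufficient equations and the aligned waves, but no further classification. We have not addressed the stability of the waves or their emission by sources, and the latter would be needed to turn the induced modes into observational bounds.

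\end{document}
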